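\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Tm}{T_{\mathrm{mean}}}
\newcommand{\Th}{T_{\mathrm{hard}}}
\renewcommand{\hat}{\widehat}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{{\bf Adaptive Compressed Sensing for Support Recovery: Optimal Rates for Submatrices and Optimal Sample Complexity for Sparse Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the smallest signal strength at which a submatrix can be recovered from adaptive compressive measurements. This closes a polynomial gap left by Castro and T\'anczos, and improves both their upper and their lower bounds. We also disprove their conjecture that an $s$-sparse support in dimension $n$ requires order $s\log(n/s)$ adaptive measurements near the recovery threshold. For $s\le n/\log n$ the correct order is $s+\log\log n$. For a wide range of $s$, a single procedure attains the sharp threshold on the signal strength with $(2+o(1))s$ measurements on average, and the constant $2$ is optimal.
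\end{abstract}

\section{Introduction}\label{sec:intro}

A sensing system that chooses each linear measurement after seeing the previous ones can concentrate its energy where the signal appears to be. It can therefore locate weaker signals than a system with a fixed design, especially when the support has a known structure. Castro and T\'anczos \cite{CT} quantified this gain for several classes of supports and left two problems open. How strong must the signal be when its support is a submatrix? And can adaptivity substantially reduce the number of measurements when the signal is barely strong enough to be recovered? This paper answers both questions.

\textbf{Contributions.} Let $\mu$ be the value of the non-zero entries, $m$ the energy budget, and $\eps\le 1/8$ the allowed expected number of misclassified entries. We study two classes:
\begin{itemize}
\item \textbf{submatrices:} products of $s_r$ rows and $s_c$ columns of an $n_r\times n_c$ matrix, with $n=n_rn_c$ and $s=s_rs_c$. We take $s_r\ge s_c$, which is no restriction, and assume $n_r\ge 2s_r$ and $n_c\ge 2s_c$;
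\item \textbf{$s$-sets:} all supports of cardinality $s$ in dimension $n$.
\end{itemize}
For submatrices, Propositions~\ref{prop:hard}, \ref{prop:mean} and \ref{prop:sublower} identify the smallest sufficient value of $m\mu^2$ up to universal constants. If the budget is imposed in expectation, as in the body of \cite{CT}, this value is
\begin{equation}\label{eq:mean}
\Tm\asymp \frac{n}{s\,s_r}+\frac{n_r}{s_c}\log(2s_r)+\frac{n_c}{s_r}\log(2s_c)+\frac{s_r}{s_c}\log\frac1\eps\ .
\end{equation}
If the budget may never be exceeded, it is
\begin{equation}\label{eq:hard}
\Th\asymp\left(\frac{n}{s\,s_r}+\frac{n_r}{s_c}+\frac{n_c}{s_r}\right)\log\frac s\eps\ .
\end{equation}
For $s$-sets we give a procedure that works at the recovery threshold with $O(s+\log\log n)$ measurements (Proposition~\ref{prop:sets}), and a matching lower bound. For $s=n^\gamma$ with $0<\gamma<1$, and more generally, it needs only $m\mu^2=(2+o(1))n\log s$ and $(2+o(1))s$ measurements on average. Both constants are optimal (Proposition~\ref{prop:sharp}).

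\begin{table}[ht]
\caption{Scaling laws for adaptive sensing, for fixed $\eps$ and $s\ge2$.}\label{table}
\small
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c|c|}
& \multicolumn{2}{c|}{Earlier work} & This paper\\
& (necessary) & (sufficient) & (both)\\
\hline\hline
submatrices: $\Tm$ & $\big(\frac n{s^2}+\sqrt{\frac ns}\big)\log s$ & $\frac ns\log s$ or $\frac n{s^{3/2}}\log s$ & $\frac n{s^{3/2}}+\sqrt{\frac ns}\log s$\\
\hline
submatrices: $\Th$ & as above & as above & $\big(\frac n{s^{3/2}}+\sqrt{\frac ns}\big)\log s$\\
\hline
$s$-sets: measurements & $s$ & $s\log\frac ns$ & $s+\log\log n$
\end{tabular}
\end{center}
The first two rows concern $\sqrt s\times\sqrt s$ submatrices of a $\sqrt n\times\sqrt n$ matrix, and the earlier bounds are those reported in \cite{CT}. Their two sufficient conditions require $s\lesssim n/\log^2n$ and $s^3\lesssim n/\log^2n$ respectively. The last row concerns $s\le n/\log n$ and $m\mu^2$ of order $n\log s$, and the earlier bounds are from \cite{AS,MN}.
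\end{table}

Table~\ref{table} compares these results with what was known. For example, take square submatrices with $s=n^{2/5}$. Up to logarithms, the calculations in \cite{CT} place the critical value of $m\mu^2$ between $n^{0.3}$ and $n^{0.5}$. The answer is $n^{0.4}$. The better upper bound comes from growing sets of rows and columns in alternation. The better lower bound comes from comparing the signal with its average over the class instead of with zero. The saving in measurements comes from letting searches at different stages use different digits of the same observation.

\textbf{Related work.} Lower bounds for unstructured adaptive sensing appear in \cite{ACD,Castro}. Compressive binary search \cite{DA} was developed in \cite{MN} into the CASS procedure, which uses $2s\log_2(n/s)$ measurements and $m\mu^2$ of about $20n\log s$. Coordinate-wise sequential tests attain the constant $2$ in place of $20$, but take at least $n$ measurements (see \cite{MN,CT}). For submatrices the closest work is \cite{CT}. The adaptive results of \cite{BKRS} concern contiguous blocks, and those of \cite{TC} concern coordinate-wise sampling. Sharp rates for detecting a submatrix that is observed directly are in \cite{KC}.

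In stable sparse recovery, where noise is added before measuring, Indyk, Price and Woodruff \cite{IPW} achieve $O(s\log\log(n/s))$ adaptive measurements. They observe that a smaller candidate set gives a higher signal-to-noise ratio, which allows the set to be shrunk faster. We use this idea. Running $s$ such searches separately gives the product of $s$ and $\log\log n$, and our contribution is to obtain their sum. Price and Woodruff \cite{PW} prove an $\Omega(\log\log n)$ lower bound in that model, and we adapt their argument; see also \cite{KP}. Other borrowed tools are credited where they are used.

Section~\ref{sec:setting} fixes the model. Section~\ref{sec:strength} treats the signal strength and Section~\ref{sec:sample} the number of measurements, each with procedures first and lower bounds second. Section~\ref{sec:final} discusses the scope of the results.

\section{Problem Setting}\label{sec:setting}

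We use the model of \cite{CT}. The signal is $x=\mu\1_S\in\R^n$, where $\1_S$ is the indicator vector of an unknown member $S$ of a class $\C$. Elements of $S$ are called \emph{active}. A procedure knows $\mu$ and $\C$, and observes
\[
Y_j=\langle A_j,x\rangle+W_j\ ,\qquad j=1,\dots,M\ ,
\]
with independent standard normal $W_j$. The vector $A_j$ and the decision to stop may depend on earlier observations and on internal randomness. The \emph{energy} of a run is $\|A\|_F^2=\sum_j\|A_j\|^2$, where $A$ has rows $A_j$. A \emph{mean budget} requires $\E_S\|A\|_F^2\le m$ for all $S\in\C$. A \emph{hard budget} requires $\|A\|_F^2\le m$ almost surely. After rescaling the $A_j$, we assume from now on that $\mu=1$ and that the budget is $T=m\mu^2$.

\subsection{Inference Goals}

For a given $\eps\in(0,1/8]$, the output $\hat S$ must satisfy
\begin{equation}\label{eq:goal}
\max_{S\in\C}\E_S|\hat S\triangle S|\le\eps\ .
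\end{equation}
This implies $\P_S(\hat S\ne S)\le\eps$. Let $\Tm\le\Th$ be the infima of the budgets $T$ for which \eqref{eq:goal} is achievable under the two constraints. We wish to determine these values, and to find how small $M$ can be when $T$ is near them.

The letters $c,C$ denote positive universal constants that may change between occurrences. A constant such as $C_q$ depends only on its subscript. We assume $n\ge3$, and often use the bound $\P(|W_j|\ge t)\le e^{-t^2/2}$.

\section{Signal strength}\label{sec:strength}

\subsection{Procedures}

We begin with three routines for vectors. Part (c) below is the CASS procedure of \cite{MN}. Part (a) modifies the energy allocation of compressive binary search \cite{DA,MN} so that it profits from having many targets.

\begin{lemma}\label{lem:routines}
Let $\theta_0>0$, an integer $1\le k\le N$ and $\delta\le1/2$ be given. Suppose we can measure $z=\theta\1_R\in\R^N$, where $\theta\ge\theta_0$. Each of the following can be done with probability at least $1-\delta$.
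\begin{itemize}
\item[(a)] If $|R|\ge k$, find an element of $R$, with energy $C\frac{N}{k\theta_0^2}\log\frac1\delta$.
\item[(b)] If $|R|=k$ and $1\le a\le\lceil k/2\rceil$, find $a$ distinct indices of which at least half lie in $R$, with energy $C\frac N{k\theta_0^2}\big(a+\log\frac1\delta\big)$.
\item[(c)] If $|R|=k$, find $R$, with energy $C\frac N{\theta_0^2}\log\frac k\delta$.
\end{itemize}
The routines take at most $C\log(2N)$, $Ca\log(2N)$ and $Ck\log(2N)$ measurements respectively. All cost bounds hold on every run, even when the assumptions on $z$ fail.
\end{lemma}

\begin{proof}
(a) Pad $z$ with zeros to length $2^H<2N$, and let $h=\lfloor\log_2k\rfloor$. For $0\le j<H$ put
\[
\Delta_j=\begin{cases}\frac16\,2^{3(h-j)/4}&j<h,\\ 1&j\ge h,\end{cases}
\qquad \delta_j=\frac\delta3\,2^{-|j-h|},\qquad \alpha_j^2=\frac{2\log(1/\delta_j)}{\theta_0^2\Delta_j^2}\ .
\]
Start with all indices. In step $j$, cut the current set into halves $B,B'$ and measure with $\alpha_j(\1_B-\1_{B'})$. Keep $B$ if the observation is positive and $B'$ otherwise. Return the last index, or an arbitrary one if it belongs to the padding.

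Say that step $j$ fails if the discarded half has at least $\Delta_j$ more elements of $R$ than the kept half. This has probability at most $\delta_j$, and $\sum_j\delta_j\le\delta$. Suppose no step fails, and let $k_j$ be the number of elements of $R$ left after $j$ steps. Then $k_{j+1}\ge(k_j-\Delta_j)/2$, so
\[
2^hk_h\ge k-\sum_{j<h}2^j\Delta_j\ge k-\frac{2^h}6\sum_{i\ge1}2^{-i/4}>0\ .
\]
For $j\ge h$ the kept half has at least as many elements of $R$ as the other half, so $k_H>0$. Since $2^{H-h}\le4N/k$, the energy is
\[
\sum_j2^{H-j}\alpha_j^2\le\frac{72\cdot2^{H-h}}{\theta_0^2}\sum_j2^{-|j-h|/2}\log\frac1{\delta_j}\le C\frac N{k\theta_0^2}\log\frac1\delta\ .
\]

(b) Run (a) $a$ times with error probability $\xi=\delta^{2/a}/4$, deleting the returned index each time. At least $\lceil k/2\rceil$ elements of $R$ remain before each run. The probability that at least half the runs fail is at most $2^a\xi^{a/2}=\delta$. The energy bound follows from $a\log(1/\xi)=a\log4+2\log(1/\delta)$.

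(c) Pad $z$ and cut it into $k$ bins of length $2^H<2N/k$. At depth $j=0,\dots,H$, measure each current bin $B$ with $\alpha_j\1_B$, where $\alpha_j^2\theta_0^2=8\log(2^{j+2}k/\delta)$. Keep the bins whose observation exceeds $\alpha_j\theta_0/2$, and stop if there are more than $k$. Halve the kept bins if $j<H$, and return them if $j=H$. Depth $j$ has at most $2k$ tests, each wrong with probability at most $\delta2^{-j-2}/k$. The energy is at most $\sum_j2k\,2^{H-j}\alpha_j^2$, which gives the claim.
\end{proof}

\subsubsection{Submatrices under a hard budget}

Write $S=S_r\times S_c$. For a set $J$ of columns and $u\in\R^{n_r}$, the sensing matrix $u\1_J^\top/\sqrt{|J|}$ has energy $\|u\|^2$. It acts as a measurement by $u$ of the vector
\[
\theta\1_{S_r}\ ,\qquad\theta=|J\cap S_c|/\sqrt{|J|}\ .
\]
Call $J$ \emph{good} if at least half of its elements lie in $S_c$. For a good set, Lemma~\ref{lem:routines} applies to the rows with $\theta_0^2=|J|/4$. The same holds with rows and columns exchanged. So finding columns makes rows cheaper to find, and conversely. To exploit this we insert a growth phase between the search and refinement phases used in \cite{CT}.

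Fix $\delta\le1/14$. Let $\rho=s_r/s_c$ and $L=\lfloor\log_2\lceil s_c/2\rceil\rfloor$, and for $0\le j\le L$ put $b_j=2^j$ and $a_j=\lceil\rho b_j/2\rceil$. Then
\[
\rho b_j/2\le a_j\le\rho b_j\ ,\qquad a_j\le\lceil s_r/2\rceil\ ,\qquad s_c/4<b_L\le\lceil s_c/2\rceil\ .
\]

\emph{Search phase.} Sum over all $n_r$ rows, which gives access to $\theta\1_{S_c}$ with $\theta^2=s_r^2/n_r$. Use Lemma~\ref{lem:routines}(a) with error probability $\delta$ to find one active column, and let $J_0$ consist of that column. The energy is at most $C\frac n{s\,s_r}\log\frac1\delta$.

\emph{Growth phase.} For $j=0,\dots,L-1$, apply Lemma~\ref{lem:routines}(b) twice with error probability $\delta2^{-j}$. First use $J_j$ to find a good set $I_j$ of $a_j$ rows. Then use $I_j$ to find a good set $J_{j+1}$ of $b_{j+1}$ columns. The two calls cost at most
\[
C\frac{n_r}{s_rb_j}\Big(a_j+\log\frac{2^j}\delta\Big)+C\frac{n_c}{s_ca_j}\Big(b_{j+1}+\log\frac{2^j}\delta\Big)
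\le C\Big(\frac{n_r}{s_c}+\frac{n_c}{s_r}\Big)\Big(1+2^{-j}\log\frac{2^j}\delta\Big)\ .
\]
Summing over $j$ gives at most $C\big(\frac{n_r}{s_c}+\frac{n_c}{s_r}\big)\log\frac{s_c}\delta$.

\emph{Refinement phase.} Apply Lemma~\ref{lem:routines}(c) twice with error probability $\delta$. First use $J_L$ to find $S_r$, with $\theta_0^2=s_c/16$. Then use these rows to find $S_c$, with $\theta_0^2=s_r$. Return the product, or an arbitrary member of $\C$ if either set has the wrong size.

Each call meets its assumptions if all earlier calls succeeded. Hence $\P_S(\hat S\ne S)\le\delta+4\delta+2\delta=7\delta$. On every run the energy is at most
\begin{equation}\label{eq:onerun}
C\left(\frac n{s\,s_r}\log\frac1\delta+\frac{n_r}{s_c}\log\frac{s_r}\delta+\frac{n_c}{s_r}\log\frac{s_c}\delta\right).
\end{equation}
Since $|\hat S\triangle S|\le2s$, the choice $\delta=\eps/(14s)$ proves the following.

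\begin{proposition}\label{prop:hard}
For the class of submatrices,
\[
\Th\le C\left(\frac n{s\,s_r}+\frac{n_r}{s_c}+\frac{n_c}{s_r}\right)\log\frac s\eps\ .
\]
This is attained with at most $C(s_r\log n_r+s_c\log n_c)$ measurements.
\end{proposition}

\subsubsection{Submatrices under a mean budget}

Checking a candidate is much cheaper than finding it. Under a mean budget we can therefore confirm or repeat, as in feedback coding \cite{YI}.

Run the procedure above with $\delta=1/28$, so that its output $U\in\C$ is correct with probability at least $3/4$. If $U\ne S$, then $U$ misses a whole row or column of $S$, so $|U\cap S|\le s-s_c$. Put $\xi=\eps/(4s)$ and measure once with $\alpha\1_U$, where $\alpha^2=8s_c^{-2}\log(1/\xi)$. Accept $U$ if the observation exceeds $\alpha(s-s_c/2)$, and otherwise start afresh.

The check errs with probability at most $\xi$. Each round thus ends in acceptance with probability at least $\frac34(1-\xi)\ge\frac12$, and the expected number of rounds is at most $2$. A wrong set is accepted with probability at most $2\xi$, which gives \eqref{eq:goal}. One check costs
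\[
\alpha^2s=8\frac{s_r}{s_c}\log\frac{4s}\eps\le16\frac{n_r}{s_c}\log(2s_r)+8\frac{s_r}{s_c}\log\frac1\eps\ .
\]
Adding \eqref{eq:onerun}, we obtain the next result.

\begin{proposition}\label{prop:mean}
For the class of submatrices,
\[
\Tm\le C\left(\frac n{s\,s_r}+\frac{n_r}{s_c}\log(2s_r)+\frac{n_c}{s_r}\log(2s_c)+\frac{s_r}{s_c}\log\frac1\eps\right).
\]
\end{proposition}

\subsection{Lower bounds}

A procedure can be run on any $x\in\R^n$, whether or not $x$ comes from $\C$. Let $\P_x$ be the law of the resulting transcript, including the internal randomness. The chain rule for the Kullback--Leibler divergence gives
\begin{equation}\label{eq:KL}
\KL(\P_x,\P_y)=\frac12\,\E_x\sum_j\langle A_j,x-y\rangle^2\ .
\end{equation}
Next, let laws $P_\vartheta,Q_\vartheta$ and an event $G_\vartheta$ depend on a random index $\vartheta$. Put $p=\E P_\vartheta(G_\vartheta)$ and $p'=\E Q_\vartheta(G_\vartheta)$. Data processing gives
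\begin{equation}\label{eq:DP}
\E\,\KL(P_\vartheta,Q_\vartheta)\ge\kl(p,p')\ge p\log(1/p')-\log2\ ,
\end{equation}
where $\kl$ is the divergence between Bernoulli laws.

The arguments of \cite{AC,BKRS,CT} compare $\P_S$ with the law under the zero signal, which leads to the second moment matrix of $\1_S$. Comparing with the average signal replaces this matrix by the covariance. For submatrices this lowers the top eigenvalue by a factor of order $s_c$.

\begin{lemma}\label{lem:center}
Let $S$ be drawn from a distribution $\pi$ on $\C$, and suppose the covariance matrix of $\1_S$ has norm at most $\lambda$. Suppose $d\ge1$ satisfies $\pi(|U\triangle S|<d)\le1/2$ for every fixed set $U$. Then
\[
\Th\ge\frac1\lambda\log\frac d{4\eps}\qquad\text{and}\qquad\Tm\ge\frac1{64\lambda}\ .
\]
\end{lemma}

\begin{proof}
Take a procedure satisfying \eqref{eq:goal} with budget $T$. Force it to stop before its energy exceeds a level $T'$, whatever the signal. With $\bar x=\E_\pi\1_S$, identity \eqref{eq:KL} gives
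\[
\E_\pi\KL(\P_{\bar x},\P_S)=\frac12\,\E_{\bar x}\sum_jA_j^\top\mathrm{Cov}_\pi(\1_S)A_j\le\frac{\lambda T'}2\ .
\]
Apply \eqref{eq:DP} with $G_S=\{|\hat S\triangle S|\ge d\}$. Under $\P_{\bar x}$ the output is independent of $S$, so $p\ge1/2$.

For a hard budget take $T'=T$. Markov's inequality gives $p'\le\eps/d$, so $\lambda T/2\ge\kl(\frac12,\frac\eps d)\ge\frac12\log\frac d{4\eps}$. For a mean budget take $T'=4T$. Under each $\P_S$ the forced stop has probability at most $1/4$, so $p'\le3/8$. Pinsker's inequality then gives $2\lambda T\ge1/32$.
\end{proof}

The logarithmic lower bounds proved in \cite{Castro,CT} require a class with supports of more than one size. The next lemma avoids this by running the procedure on a support that is too large. For coordinate-wise sampling, bounds of this order are known from work on identifying the best $k$ arms of a bandit \cite{KTAS,SJR}, where instances of neighbouring sizes have also been compared.

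\begin{lemma}\label{lem:addone}
Let $B_1,\dots,B_N$ be disjoint sets of size $d$, and let $1\le k<N$. If $\C$ contains every union of exactly $k$ of these sets, then
\[
\Tm\ge\frac{2(N-k)}d\big((1-\eps)\log(k+1)-\log2\big)\ .
\]
\end{lemma}

\begin{proof}
Write $S(R)=\bigcup_{i\in R}B_i$. Draw a uniform $k$-subset $R$ of $\{1,\dots,N\}$ and a uniform index $i\notin R$, and let $R^+=R\cup\{i\}$. Since $\sum_i\langle A_j,\1_{B_i}\rangle^2\le d\|A_j\|^2$, identity \eqref{eq:KL} gives
\[
\E\,\KL(\P_{S(R)},\P_{S(R^+)})\le\frac{dT}{2(N-k)}\ .
\]
Here the budget is used only under $S(R)$, which belongs to $\C$. Apply \eqref{eq:DP} to the event $\{\hat S=S(R)\}$, for which $p\ge1-\eps$. Given $R^+$, the set $R$ is uniform over $k+1$ possibilities, so $p'\le1/(k+1)$.
\end{proof}

Taking singletons for the $B_i$ gives a bound for exactly known sparsity.

\begin{proposition}[$s$-sets]\label{prop:setlower}
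For the class of $s$-sets, $\Tm\ge2(n-s)\big((1-\eps)\log(s+1)-\log2\big)$.
\end{proposition}

\begin{proposition}[Submatrices]\label{prop:sublower}
The bounds of Propositions~\ref{prop:hard} and \ref{prop:mean} are tight up to universal constants. That is, \eqref{eq:mean} and \eqref{eq:hard} hold whenever $s_r\ge s_c\ge1$, $n_r\ge2s_r$, $n_c\ge2s_c$ and $0<\eps\le1/8$.
\end{proposition}

\begin{proof}
It suffices to bound $\Tm$ and $\Th$ below by each term separately.

\emph{The first term.} Let $\pi$ be uniform on $\C$. Then $\1_S=u\otimes v$ with independent $u=\1_{S_r}$ and $v=\1_{S_c}$. The mean of $u$ satisfies $\|\bar u\|^2=s_r^2/n_r$, and its covariance
\[
\Sigma_r=\frac{s_r(n_r-s_r)}{n_r(n_r-1)}\Big(I-\frac{\1\1^\top}{n_r}\Big)
\]
has norm at most $s_r/n_r$. The analogous facts hold for $v$. Therefore
\[
\mathrm{Cov}(\1_S)=\Sigma_r\otimes\Sigma_c+\Sigma_r\otimes\bar v\bar v^\top+\bar u\bar u^\top\otimes\Sigma_c
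\]
has norm at most $\frac sn(1+s_c+s_r)\le3s\,s_r/n$. If $|U\triangle S|<s$ then $|U\cap S|>|U|/2$, whereas $\E_\pi|U\cap S|=|U|s/n\le|U|/4$. By Markov's inequality, Lemma~\ref{lem:center} applies with $d=s$. Since $\log\frac s{4\eps}\ge\frac13\log\frac s\eps$, it yields the first term of both \eqref{eq:mean} and \eqref{eq:hard}.

\emph{The second and third terms.} Fix $S_c$ and put $B_i=\{i\}\times S_c$. Fix $s_r-1$ active rows and draw the last one uniformly from the other $n_r-s_r+1\ge2$ rows. The covariance has norm at most $s_c/(n_r-s_r+1)\le2s_c/n_r$. The possible supports are at mutual distance $2s_c$, so Lemma~\ref{lem:center} applies with $d=s_c$. Together with Lemma~\ref{lem:addone} for the sets $B_i$, this gives
\[
\Tm\ge\frac{n_r}{s_c}\max\Big\{\frac1{128},\ \frac78\log(s_r+1)-\log2\Big\}\ge c\,\frac{n_r}{s_c}\log(2s_r)\ ,\qquad
\Th\ge\frac{n_r}{2s_c}\log\frac{s_c}{4\eps}\ .
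\]
As $\Th\ge\Tm$, averaging the two bounds shows $\Th\ge c\frac{n_r}{s_c}\log\frac s\eps$. This argument did not use $s_r\ge s_c$, so it also applies with rows and columns exchanged.

\emph{The last term of \eqref{eq:mean}.} Fix $S$, and let $e_i$ be the expected energy spent on row $i$ under $\P_S$. Pair the $s_r$ active rows with distinct inactive rows. Some pair $(i,i')$ has $e_i+e_{i'}\le T/s_r$. Let $S'$ be obtained by exchanging these two rows. By \eqref{eq:KL}, Cauchy--Schwarz, and \eqref{eq:DP} with the event $\{\hat S=S\}$,
\[
\frac{s_cT}{s_r}\ge s_c(e_i+e_{i'})\ge\KL(\P_S,\P_{S'})\ge\frac78\log\frac1\eps-\log2\ge\frac12\log\frac1\eps\ .\qedhere
\]
\end{proof}

\section{Sample complexity}\label{sec:sample}

Section~4.2 of \cite{CT} asks whether order $s$ measurements can suffice for $s$-sets near the recovery threshold. It conjectures that order $s\log(n/s)$ are needed. We now show that the conjecture is false, even at the sharp threshold of Proposition~\ref{prop:setlower}.

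\subsection{Procedures}

\subsubsection{Sharing measurements between searches}

A search whose candidate set is already small can afford large weights. It can then write its answer in the leading digits of an observation and leave the trailing digits to searches that started later. This is superposition coding \cite{Cover}, applied to staggered searches of the kind used in \cite{IPW}.

We need the theorem of Bose and Chowla \cite{BC}. For every prime power $p$ and integer $q\ge2$, there are $p$ integers in $[0,p^q)$ such that distinct multisets of $q$ of them have distinct sums. For $q=1$ this is trivial. Given $b\ge1$, take $p$ to be a power of two in $(b,2b]$, subtract the smallest integer from all of them, and use the resulting zero as padding. This gives $b$ \emph{labels} in $\{1,\dots,(2b)^q\}$ such that every multiset of at most $q$ labels is determined by its sum.

\begin{lemma}\label{lem:pipe}
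Let $q\ge1$ be an integer and $\delta\le1/2$. Let $U_1,\dots,U_G$ be disjoint sets of coordinates, called batches, of total size $N$. Call batch $g$ \emph{clear} if $|U_{g+j}\cap S|\le2^jq$ for all $0\le j\le G-g$. There is a procedure that returns sets $F_g\subseteq U_g$ with $|F_g|\le q$, such that
\[
\P_S(F_g=U_g\cap S)\ge1-\delta\qquad\text{for every clear }g\ .
\]
On every run it uses at most $(2q+1)G+C_q\log\log n$ measurements and energy at most $C_qN\log(1/\delta)$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Put $r=2q+1$, $\alpha^2=18\log(2r/\delta)$, $u_0=0$ and $P_0=1$. For $\ell\ge0$ define
\begin{gather*}
w_\ell=1+\lfloor u_\ell/(4q)\rfloor\ ,\qquad u_{\ell+1}=u_\ell+w_\ell\ ,\qquad b_\ell=q2^{w_\ell}\ ,\\
D_\ell=16q(2b_\ell)^q\ ,\qquad P_{\ell+1}=P_\ell D_\ell\ .
\end{gather*}
Then $u_\ell\ge(1+\frac1{4q})^{\ell-1}$ for $\ell\ge1$. So the first index $H$ with $u_H\ge\log_2n$ is at most $C_q\log\log n$.

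\emph{The procedure.} There are $G+H-1$ rounds of $r$ measurements each. In round $t$, batch $g$ is at \emph{level} $\ell=t-g$. It takes part if $0\le\ell<H$ and it has not finished. Each batch has a candidate set $V_g$, initially $U_g$.

Before each measurement, the participating batch at level $\ell$ cuts $V_g$ into $b_\ell$ parts of size at most $\lceil|V_g|/b_\ell\rceil$. It assigns one of the $b_\ell$ labels to each part. A coordinate of $V_g$ gets weight $\alpha P_\ell$ times the label of its part. Coordinates outside all participating candidate sets get weight zero. The observation is
\[
Y=\alpha\sum_\ell P_\ell Z_\ell+W\ ,
\]
where $Z_\ell$ is the sum of the labels of the active candidates at level $\ell$, or zero if no batch participates there.

The batch at level $\ell$ rounds $Y/(\alpha P_\ell)$ to the nearest integer and reduces it modulo $D_\ell$. If the result is a sum of at most $q$ labels, $V_g$ is replaced by the union of the corresponding parts. Otherwise $V_g$ becomes empty. If every part had at most one element, the batch finishes and returns the new $V_g$ as $F_g$.

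\emph{Energy.} We may ignore empty batches. Let $h_g\ge0$ be the least integer with $|U_g|\le q2^{h_g}$. Suppose $|V_g|\le q2^h$ for an integer $h$ before a measurement at level $\ell$. If $h\le w_\ell$ the batch finishes, and otherwise $|V_g|\le q2^{h-w_\ell}$ afterwards. Since $h_g\le u_H$, every batch finishes. Moreover, a batch participating at level $\ell$ has
\[
|V_g|\le q2^{h_g-ru_\ell}\le2q|U_g|2^{-ru_\ell}\ .
\]
Its weights are at most $\alpha P_{\ell+1}$, and $\log_2P_{\ell+1}=qu_{\ell+1}+\kappa(\ell+1)$ with $\kappa=\log_2(16q(2q)^q)$. Also
\[
2qu_{\ell+1}-ru_\ell=2qw_\ell-u_\ell\le2q-u_\ell/2\ .
\]
The batches are disjoint, so their energies add. The total is at most
\[
2qr\alpha^2N\sum_{\ell\ge0}2^{\,2q-u_\ell/2+2\kappa(\ell+1)}\le C_qN\log(1/\delta)\ ,
\]
where the series converges because $u_\ell$ grows exponentially.

\emph{Correctness.} Let a clear batch $g$ be at level $\ell$. Higher levels contribute a multiple of $D_\ell$ to $Y/(\alpha P_\ell)$, and $0\le Z_\ell\le D_\ell/16$. Level $\ell-j$ can only be occupied by batch $g+j$. Hence $0\le Z_{\ell-j}\le2^jD_{\ell-j}/16$, whether or not that batch has made errors. Every $D_i$ is at least $16$, so the lower levels contribute
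\[
\sum_{j=1}^\ell\frac{P_{\ell-j}Z_{\ell-j}}{P_\ell}\le\sum_{j=1}^\ell\frac{2^jP_{\ell-j+1}}{16P_\ell}\le\sum_{j\ge1}8^{-j}=\frac17\ .
\]
Since $\frac17+\frac13<\frac12$, batch $g$ recovers $Z_\ell$ whenever $|W|\le\alpha P_\ell/3$. The probability that this fails in any of its measurements is at most
\[
r\sum_\ell e^{-\alpha^2P_\ell^2/18}\le r\sum_{i\ge1}\Big(\frac\delta{2r}\Big)^i\le\delta\ .
\]
If it never fails, the batch always keeps exactly the parts that meet $S$, so $F_g=U_g\cap S$.
\end{proof}

\subsubsection{$s$-sets}

The procedure first finds almost all of $S$ with about $2s$ measurements and energy $O(n)$. It then finds the remainder with few measurements and most of the energy.

Let $K\ge1$ and $q\ge8$ be integers, to be chosen at the end. Put $\Lambda=\log(s/\eps)$ and $\delta=\eps/(20s)$, so that $\log(1/\delta)\le3\Lambda$. To \emph{read} an integer vector $a$ with error $\xi$, we measure with $\sqrt{8\log(1/\xi)}\,a$, rescale, and round. This gives $\langle a,\1_S\rangle$ with probability at least $1-\xi$, at energy $8\|a\|^2\log(1/\xi)$. To \emph{abort} means to stop and return $\hat S=\emptyset$.

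\emph{Search phase.} Assign the coordinates independently and uniformly to $G=\lceil s/(q-q^{2/3})\rceil\le s$ batches. Apply Lemma~\ref{lem:pipe} with error probability $q^{-1/3}$. Let $F=\bigcup_gF_g$, and let $v=|S\setminus F|$ be the number of elements missed.

Fix $i\in S$ and condition on its batch $g$. In any batch, the number of active elements other than $i$ is binomial, with mean at most $q-q^{2/3}$ and variance at most $q$. By Chebyshev's inequality it reaches $2^jq$ with probability at most $q/(2^jq^{2/3})^2=4^{-j}q^{-1/3}$. So $g$ is clear except with probability $\frac43q^{-1/3}$, and therefore
\begin{equation}\label{eq:missed}
\E_Sv\le3q^{-1/3}s\ .
\end{equation}

For each $g$, read the vector with weights $1,2,4,\dots$ on $F_g$, with error $\delta/G$. The binary digits of the readings define a set $\hat S_1\subseteq F$, which equals $S\cap F$ with probability at least $1-\delta$. In all, this phase uses at most $(2q+2)G+C_q\log\log n$ measurements and energy $C_q(n+s\Lambda)$.

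\emph{Screening phase.} Next we discard most coordinates by thresholding, as in distilled sensing \cite{HCN}. Put $k=K+\max\{s-|\hat S_1|,0\}$. Then $K\le k\le K+s$, and $k=K+v$ when $\hat S_1=S\cap F$. In particular $\E_Sk\le K+\E_Sv+1$.

Cut the complement of $F$ into $Kk$ cells of size at most $d=\lceil n/(Kk)\rceil$. Measure each cell $B$ with $\beta\1_B$, and retain it if the observation exceeds $\tau$, where
\[
\tau=\sqrt{2\log(eK)+\frac2K\log\frac1\delta}\ ,\qquad\beta=\tau+\sqrt{2\log\frac{2s}\eps}\ .
\]
Abort if more than $2k$ cells are retained.

A given active element is discarded with probability at most $\eps/(2s)$. The probability that $k$ or more cells disjoint from $S$ are retained is at most
\[
\binom{Kk}ke^{-k\tau^2/2}\le\delta^{k/K}\le\delta\ .
\]
Using $(y+z)^2\le(1+K^{1/2})y^2+(1+K^{-1/2})z^2$, the energy of this phase is at most
\[
n\beta^2\le(2+14K^{-1/2})n\Lambda+C_Kn\ .
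\]

\emph{Refinement phase.} Pad the retained cells with zeros so that their common size is a power of two below $2d$. They form generation $0$. For each cell $B$ of generation $j$, read $\1_B$ with error $\delta2^{-j-2}/k$. Drop the cell if the reading is at most $0$, and set it aside if the reading is $1$. Otherwise split it uniformly at random into two halves, which join generation $j+1$. Abort if a singleton is to be split, if a generation has more than $2k$ cells, or if more than $k$ cells are set aside.

When no cells remain, apply Lemma~\ref{lem:pipe} to the cells set aside, without their padding, using $1$ in place of $q$ and error probability $\delta/k$. Return the union of its outputs and $\hat S_1$, but abort if this union has more than $s$ elements.

The expected number of wrong readings in this phase is at most $\sum_j2k\cdot\delta2^{-j-2}/k=\delta$. We have $kd\le n/K+s+K$ and $\log(k/\delta)\le C\Lambda+\log(2K)$. So the energy of this phase is at most
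\[
\sum_{j\ge0}32kd\,2^{-j}\log\frac{2^{j+2}k}\delta+Ckd\log\frac k\delta\le\frac CK\,n\Lambda+C_K(n+s\Lambda)\ .
\]

\emph{Error.} Consider four events: $\hat S_1\ne S\cap F$; at least $k$ cells disjoint from $S$ are retained; a reading in the refinement phase is wrong; the last use of Lemma~\ref{lem:pipe} fails on a clear batch. Each has probability at most $\delta$.

Suppose none occurs. Then $v\le k$, so at most $2k$ cells are retained. Later generations have at most $v$ cells. At most $v$ cells are set aside, and each contains exactly one active element, so all are clear. Hence there is no abort, and $\hat S$ consists of the active elements not discarded in screening. Since always $|\hat S\triangle S|\le2s$,
\begin{equation}\label{eq:risk}
\E_S|\hat S\triangle S|\le2s\cdot4\delta+\eps/2=0.9\,\eps\ .
\end{equation}

\emph{Number of measurements.} When a cell with at least two active elements is split, both halves meet $S$ with conditional probability at least $1/2$. This outcome can occur at most $v$ times. So the expected number of splits of such cells is at most $2\E_Sv$. Every other split follows a wrong reading of that cell, so there is at most one on average. The refinement phase makes at most $2k$ readings plus two per split, and then at most $3k+C\log\log n$ further measurements. Screening takes $Kk$. By \eqref{eq:missed},
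\[
\E_SM\le\left(\frac{2q+2}{q-q^{2/3}}+3(K+9)q^{-1/3}\right)s+C_{K,q}\log\log n\ .
\]

A deterministic bound on $M$ is also available. Omit the search phase, so that $F=\emptyset$ and $k=K+s$, and abort rather than exceed $t=\lceil4s+8\log(1/\delta)\rceil$ splits. If this happens with all readings correct, then fewer than $s\le t/4$ of the first $t$ splits separated active elements. By Hoeffding's inequality this has probability at most $e^{-t/8}\le\delta$, which adds $0.1\eps$ to \eqref{eq:risk}.

The total energy in either version is at most $(2+CK^{-1/2})n\Lambda+C_{K,q}(n+s\Lambda)$. Choosing first $K$ and then $q$ large enough proves the following.

\begin{proposition}\label{prop:sets}
Let $\eta>0$, $1\le s<n$ and $\eps\le1/8$. For the class of $s$-sets there is a procedure satisfying \eqref{eq:goal} whose energy never exceeds
\[
(2+\eta)\,n\log\frac s\eps+C_\eta\Big(n+s\log\frac s\eps\Big)\ ,
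\]
and for which $\max_S\E_SM\le(2+\eta)s+C_\eta\log\log n$. The same error and energy bounds can be achieved with $M\le C_\eta\big(s+\log\log n+\log\frac1\eps\big)$ on every run.
\end{proposition}

\subsection{Sample Complexity lower bounds}

An inequality of the form \eqref{eq:count1} below, with an unspecified constant and for random signs, appears in \cite{AS}. We obtain the exact constant, and allow random stopping, by using the Gaussian mixture bound from online regression \cite{KN}. Inequality \eqref{eq:count2} carries the argument of \cite{PW} over to the present model.

\begin{proposition}\label{prop:countlower}
Suppose a procedure for $s$-sets satisfies \eqref{eq:goal} with mean budget $T$, and that $\E_SM\le\bar M<\infty$ for all $S$. Then, with $N=n-s+1$,
\begin{align}
\frac{\bar M}2\log\Big(1+\frac T{\bar M}\Big)&\ge(1-\eps)\log\binom ns-\frac s2-\log2\ ,\label{eq:count1}\\
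16^{\bar M}\log\Big(2+\frac TN\Big)&\ge\frac58\log N-\log2\ .\label{eq:count2}
\end{align}
\end{proposition}

\begin{proof}
Let $Q$ be the mixture of the laws $\P_z$ over $z\sim\mathcal N(0,I_n)$. Given the internal randomness, a finite transcript has density $(2\pi)^{-M/2}e^{-\|Y-Az\|^2/2}$ under $\P_z$, where $A$ is determined by the transcript. Integrating over $z$, its density under $Q$ is
\[
(2\pi)^{-M/2}\det(I+AA^\top)^{-1/2}\exp\Big(-\frac12\min_z\big\{\|Y-Az\|^2+\|z\|^2\big\}\Big)\ .
\]
Bound the minimum by its value at $z=\1_S$, and the determinant by the arithmetic--geometric mean inequality. This gives
\[
\log\frac{\mathrm d\P_S}{\mathrm dQ}\le\frac s2+\frac M2\log\Big(1+\frac{\|A\|_F^2}M\Big)\ .
\]
The map $(M,t)\mapsto M\log(1+t/M)$ is jointly concave and increasing in each argument. Hence $\KL(\P_S,Q)\le\frac s2+\frac{\bar M}2\log(1+T/\bar M)$. Now \eqref{eq:count1} follows from \eqref{eq:DP}, with $S$ uniform and the event $\{\hat S=S\}$.

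For \eqref{eq:count2}, fix $s-1$ active elements and let the last one, $X$, be uniform on the other $N$ positions. Append zero sensing vectors after the procedure stops. Let $I_t$ be the mutual information between $X$ and the transcript of the first $t$ measurements.

Condition on that transcript. Let $(p_i)$ be the posterior law of $X$ and $a$ the next sensing vector. After subtracting a known quantity, the next observation is $Y=a_X+W$. Comparison with the Cauchy density shows that its differential entropy is at most $\log\pi+\E\log(1+Y^2)$. The entropy of $W$ is $\frac12\log(2\pi e)>\log\pi$. So, by two uses of Jensen's inequality, the conditional information gained is at most
\[
\E\log(1+Y^2)\le\sum_ip_i\log(2+a_i^2)\le\sum_ip_i\log(Np_i)+\log\Big(2+\frac{\|a\|^2}N\Big)\ .
\]
Averaging over the transcript gives $I_{t+1}\le2I_t+\log(2+T/N)$, and so $I_t\le2^t\log(2+T/N)$. At $t=\lfloor4\bar M\rfloor$ the procedure has stopped with the correct answer with probability at least $\frac34-\eps\ge\frac58$. Fano's inequality gives $I_t\ge\frac58\log N-\log2$.
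\end{proof}

Combining the upper and lower bounds settles the sample complexity near the threshold.

\begin{proposition}\label{prop:sharp}
Consider the class of $s$-sets as $n\to\infty$.
\begin{itemize}
\item[(a)] Fix $\eps\le1/8$ and a constant $B$ that is large enough in terms of $\eps$. If $s\le n/\log n$ and $T=Bn\log(2s)$, then the least number of measurements needed for \eqref{eq:goal} is of order $s+\log\log n$. This holds for both the expected and the worst-case number, with constants depending on $B$ and $\eps$.
\item[(b)] Suppose $\log\log n=o(s)$ and $\log\log n=o(\log(n/s))$. Then $\max_S\E_S|\hat S\triangle S|\to0$ is achievable with a hard budget $T=(2+o(1))n\log s$ and $\max_S\E_SM\le(2+o(1))s$. Conversely, any procedure with vanishing error needs a mean budget $T\ge(2-o(1))n\log s$. If its budget is $O(n\log s)$, it also needs $\max_S\E_SM\ge(2-o(1))s$.
\end{itemize}
\end{proposition}

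\begin{proof}
The upper bounds follow from Proposition~\ref{prop:sets}. For (b), take $\eps=1/\log s$ and let $\eta\to0$ slowly.

For the lower bounds put $\theta=\bar M/s$. Since $\binom ns\ge(n/s)^s$, inequality \eqref{eq:count1} implies
\begin{equation}\label{eq:theta}
\theta\log\Big(1+\frac T{\theta s}\Big)\ge2(1-\eps)\log\frac ns-3\ ,
\end{equation}
and the left side is increasing in $\theta$.

In (a) we have $T/s\le B(n/s)^2$ and $n/s\to\infty$. So \eqref{eq:theta} forces $\bar M\ge s/3$ for large $n$. Also, \eqref{eq:count2} gives
\[
\bar M\log16\ge\log\log n-\log\log\big(2+2B\log(2s)\big)-1\ge\log\log n-C_Bs\ .
\]
Together these two bounds prove (a).

In (b), the bound on $T$ is Proposition~\ref{prop:setlower}. If $T=O(n\log s)$, then $\log(T/s)\le(1+o(1))\log(n/s)$. So \eqref{eq:theta} with $\eps\to0$ forces $\theta\ge2-o(1)$.
\end{proof}

\section{Final remarks}\label{sec:final}

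The rates \eqref{eq:mean} and \eqref{eq:hard} separate the cost of finding a first active column from the costs of completing the rows and the columns. For square submatrices the first cost dominates, up to logarithms, when $s\le\sqrt n$. For $s$-sets, Proposition~\ref{prop:sharp} shows that the optimal energy and the optimal number of measurements can be attained together, to first order.

The procedure of Section~\ref{sec:sample} relies on the model's assumption that the active entries share a known value. It also uses weights with a wide dynamic range, and its constants $C_\eta$ are large. We make no claim for unknown, unequal magnitudes, or for the stable recovery problem of \cite{IPW,PW}. For submatrices, we have not determined the sharp constants in \eqref{eq:mean} and \eqref{eq:hard}, or the least number of measurements that attains these rates.

\end{document}
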